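\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\h}{\hat{h}}
\newcommand{\hlambda}{\hat{\lambda}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The $abc$ conjecture and canonical heights for polynomials with many free coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinary $abc$ conjecture over a number field $K$ is shown to imply
the dynamical Lang conjecture, and uniform boundedness of $K$-rational
preperiodic points, for all monic polynomials $z^rg(z^m)$ with $m\geq4$,
and for all polynomials $z^d+g(z)$ with $d\geq 20$ and $\deg g\leq d/2$.
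For $g(z^m)$ with $m\geq5$ the number of preperiodic points is
$O_K(\deg g)$, which is best possible. For an arbitrary polynomial of
degree at least 3, the constants depend on the number of bad places of
one explicit type, and not on the other bad places.
\end{abstract}

Let $\phi$ be a polynomial of degree $d\geq2$ over a number field $K$,
with canonical height $\h_\phi$. Two conjectures describe the points of
$K$ at which $\h_\phi$ is small. Morton and Silverman \cite{ms} predict
that the number of preperiodic points is bounded independently of
$\phi$. Silverman's dynamical Lang conjecture
\cite[Conjecture~4.98]{ads} predicts that at all other points, the
\emph{wandering} points, $\h_\phi$ is at least a constant multiple of the
height of $\phi$ in moduli space.

For elliptic curves, Hindry and Silverman \cite{hs} deduced Lang's
original conjecture from the $abc$ conjecture. Ingram \cite{ingram}
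proved the dynamical inequality for $z^d+c$ with a constant depending on
the number of bad places of what he called Type~II, and asked whether
$abc$ would remove this dependence. Looper \cite{looper1} obtained a
bound for all polynomials in terms of the number of bad places, as
Benedetto \cite{benedetto} had done for preperiodic points.

Looper \cite{looper3} later proved both conjectures for polynomials over
a fixed field, assuming the $abcd$ conjecture, a consequence of Vojta's
conjecture in higher dimensions which is not known to follow from $abc$.
From $abc$ itself much less has been derived. It gives uniform
boundedness for $z^d+c$ with $d\geq5$ \cite{looper2}, with a bound
independent of $d$ \cite{dh, panraksa}. It also gives uniform results
for polynomials with a finite superattracting cycle \cite{looper4}, and
for certain one-parameter families \cite{ingram2}. Recently Zhang
\cite{zhang} proved uniform boundedness for $z^d+c$ with $d\geq4$
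unconditionally, by a method which uses exact periodicity and gives no
height bound.

We show that $abc$ suffices for two classes of polynomials with
arbitrarily many free coefficients and no hypothesis on cycles or
critical orbits. Write $h(\phi)$ for the height of the coefficient
vector of a monic polynomial $\phi$.

\begin{theorem}\label{th:main}
Assume the $abc$ conjecture for $K$. Let $\phi\in K[z]$ be monic of
degree $d$, and suppose that for some polynomial $g$ either
\begin{enumerate}
\item[(a)] $\phi(z)=z^rg(z^m)$, with $r\geq0$ and $4\leq m\leq d$; or
\item[(b)] $\phi(z)=z^d+g(z)$, with $d\geq20$ and $\deg g\leq d/2$.
\end{enumerate}
Then there are $B, C>0$, depending only on $K$ and $d$, such that $\phi$
has at most $B$ preperiodic points in $K$, and every wandering point
$\alpha\in K$ satisfies
$$\h_\phi(\alpha)\geq C\max\{h(\phi),1\}.$$
\end{theorem}

The moduli height of $\phi$ and the logarithmic norm of its minimal
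resultant are both $O(h(\phi)+1)$, so this is Silverman's conjecture for
these maps. For polynomials in $z^m$ we can also determine the
dependence on the degree.

\begin{theorem}\label{th:sharp}
Assume the $abc$ conjecture for $K$. There is a constant $A$, depending
on $K$ alone, with the following property. If $m\geq5$, if $g\in K[z]$
is monic and non-constant, and if $\phi(z)=g(z^m)$ has degree $d$, then
$\phi$ has at most $A\deg g$ preperiodic points in $K$, and every
wandering point $\alpha\in K$ satisfies
$$\h_\phi(\alpha)\geq d^{-A\deg g}\max\{h(\phi),1\}.$$
\end{theorem}

Both bounds are optimal apart from the value of $A$
(Section~\ref{sec:examples}). When $\deg g=1$, the first is the bound of
Doyle and Hindes \cite{dh}.

Part (b) of Theorem~\ref{th:main} comes from a result on arbitrary
polynomials. In Section~\ref{sec:heights} we extend Ingram's two types of
bad reduction to all polynomials, and single out certain places of
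Type~II, which we call \emph{thin}. Let $h^*(\psi)$ be the height of a
monic conjugate of $\psi$ with no term of degree $d-1$.

\begin{theorem}\label{th:thin}
Assume the $abc$ conjecture for $K$. Let $\psi\in K[z]$ have degree
$d\geq3$ and at most $s$ thin places. Then there are $B, C>0$, depending
only on $K$, $d$ and $s$, such that $\psi$ has at most $B$ preperiodic
points in $K$, and $\h_\psi(\alpha)\geq C\max\{h^*(\psi),1\}$ for every
wandering point $\alpha\in K$.
\end{theorem}

These results do not derive the conjectures from $abc$ for all
polynomials. The cases $m=2,3$ of Theorem~\ref{th:main}(a) are not
covered, and the constants depend on $K$ rather than only on its degree.

We follow Looper \cite{looper2} in applying a Diophantine inequality to
differences of points of small height, and we use the determinant
estimate of Baker \cite{baker} and Benedetto \cite{benedetto}. The
polynomials in Theorem~\ref{th:main}(a) may have any number of thin
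places, and they require a further observation, which is easiest to
describe over $\QQ$. Suppose that $\phi$ has many points of small
canonical height, and that their naive heights are about $H$. For two
such points $x$ and $y$, the numerator of $(x/y)^m-1$ has logarithm at
most about $2mH$. We show that, on average, about $mH$ of this comes
from primes dividing the denominators of \emph{both} $x$ and $y$. These
primes may be very few, and then they occur to very high powers. The
$abc$ conjecture allows an excess of only $4H$, which is a contradiction
when $m\geq5$. A second-order term settles the case $m=4$.

Section~\ref{sec:local} makes this precise, and Section~\ref{sec:sym}
deduces Theorems~\ref{th:main}(a) and~\ref{th:sharp}.
Theorem~\ref{th:thin} is proved in Section~\ref{sec:thin}. The last
section contains the computation which gives Theorem~\ref{th:main}(b),
and some examples.

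\section{Places, heights and determinants}\label{sec:heights}

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute
value on $\QQ$, and fix an extension of it to $\overline K$. Put
$n_v=[K_v:\QQ_v]/[K:\QQ]$. Let $\delta_v=1$ if $v$ is archimedean and
$\delta_v=0$ if $v$ is finite, so that $\sum n_v\delta_v=1$. For finite
$v$, define $\ell_v>0$ by $\log|K^*|_v=\ell_v\ZZ$. With
$$\lambda_v(x)=\log\max\{1,|x|_v\},\qquad
\hlambda_{\phi,v}(x)=\lim_{j\to\infty}d^{-j}\lambda_v(\phi^j(x)),$$
we have $h=\sum n_v\lambda_v$ and $\h_\phi=\sum n_v\hlambda_{\phi,v}$ on
$K$. Sums over $x\neq y$ are always over ordered pairs.

For $u\in K\setminus\{0,1\}$, let $\rad(u)$ be the sum of $n_v\ell_v$
over the finite places at which $|u|_v\neq1$ or $|1-u|_v\neq1$. The
\emph{$abc$ conjecture for $K$} states that for each $\epsilon>0$ there
is a constant $C(K,\epsilon)\geq0$ with
\begin{equation}\label{abc}
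h(u)\leq(1+\epsilon)\rad(u)+C(K,\epsilon)
\qquad\text{for all }u\in K\setminus\{0,1\}.
\end{equation}
We assume this from now on.

If a polynomial of degree $d$ has leading coefficient $a$, and if $r_v$
is the largest $v$-adic absolute value of one of its roots, we set
$$\rho_v=\log\max\left\{1,\ r_v|a|_v^{1/(d-1)}\right\}.$$

\begin{definition}
Let $\psi\in K[z]$, and conjugate $\psi$ by a translation so that it has
no term of degree $d-1$. Let $v$ be a finite place with $\rho_v>0$. Group
the roots of $\psi$ by the equivalence relation $|\beta-\beta'|_v<r_v$,
let $p_1,p_2,\ldots$ be the proportions of the $d$ roots in the various
classes, and put
$$\sigma_v=\sum_i p_i(1-p_i)^2.$$
The place $v$ has \emph{Type I} if $r_v\notin|K^*|_v$, and
\emph{Type II} otherwise. It is \emph{thin} if it has Type II and
$2\sigma_v\rho_v\leq\ell_v$.
\end{definition}

For $z^d+c$ the two types are those of \cite{ingram}. In that case
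$\sigma_v=(1-1/d)^2$ when $v\nmid d$, so for $d\geq4$ only places
dividing $d$ can be thin.

\begin{lemma}\label{lem:escape}
If $\phi$ is monic, then
$\lambda_v(x)\leq\hlambda_{\phi,v}(x)+\rho_v+\delta_v\log4$. If $v$ is
finite and $\log|x|_v>\rho_v$, then $\hlambda_{\phi,v}(x)=\log|x|_v$.
\end{lemma}

\begin{proof}
For finite $v$ and $\log|x|_v>\rho_v$ we have $|\phi(x)|_v=|x|_v^d$,
which gives both claims. For archimedean $v$ we may suppose that
$|x|_v\geq4e^{\rho_v}$. Then $|\phi(x)|_v\geq(3|x|_v/4)^d\geq|x|_v$, and
iteration gives
$\hlambda_{\phi,v}(x)\geq\lambda_v(x)-\frac{d}{d-1}\log\frac43$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $U\subseteq\overline K$ have $n$ elements. For $0\leq k<n$, let $P_k$
be a monic polynomial of degree $k$ with $\log|P_k(x)|_v\leq a(x)+b_k$
for all $x\in U$. Then
$$\sum_{x\neq y\in U}\log|x-y|_v\leq
2\sum_{x\in U}a(x)+2\sum_{k<n}b_k+\delta_vn\log n.$$
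\end{lemma}

\begin{proof}
By Vandermonde's formula, the left side is $2\log|\det(P_k(x))|_v$.
Apply the ultrametric inequality or Hadamard's inequality.
\end{proof}

The next lemma is the estimate of \cite{baker, benedetto}, adapted to
$m$th powers. With $m=1$ it applies to every monic polynomial.

\begin{lemma}\label{lem:energy}
Let $\phi(z)=z^rg(z^m)$ be monic of degree $d$, with $m\geq 1$. Let
$T\subseteq\overline K$ consist of $N$ elements with distinct $m$th
powers, and let $J$ be the least integer with $d^J\geq mN$. Put
$$B_v=2\sum_{x\in T}\sum_{0\leq j<J}\min\{d,mN/d^j\}\,
\lambda_v(\phi^j(x))+\delta_vN\log N.$$
Then $\sum_{x\neq y\in U}\log|x^m-y^m|_v\leq B_v$ for every
$U\subseteq T$.
\end{lemma}

\begin{proof}
For $k<N$, write $mk=\sum_{j<J}k_jd^j$ in base $d$, so that
$k_j\leq\min\{d,mN/d^j\}$. If $\zeta^m=1$, then
$\phi^j(\zeta z)=\zeta^{d^j}\phi^j(z)$. Hence $\prod_j\phi^j(z)^{k_j}$ is
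invariant under $z\mapsto\zeta z$, and equals $P_k(z^m)$ for a monic
$P_k$ of degree $k$. Apply Lemma~\ref{lem:det} to $\{x^m:x\in U\}$, with
$b_k=0$.
\end{proof}

\section{Places dividing two denominators}\label{sec:local}

In this section and the next, $\phi$ is as in Theorem~\ref{th:main}(a),
and $\nu=d/m\geq1$. For $x,y\in K$ with $x^m\neq y^m$, put
$$\kappa_v(x,y)=
\log\frac{2^{\delta_v}\max\{|x|_v,|y|_v\}^m}{|x^m-y^m|_v}\geq0.$$
Call $v$ a \emph{common} place for $x$ and $y$ if it is archimedean, or
if $|x|_v>1$ and $|y|_v>1$. Define
$$\kappa(x,y)=\sum_{v\text{ common}}n_v\kappa_v(x,y),\qquad
\omega(x,y)=\sum_vn_v\min\{\lambda_v(x),\lambda_v(y)\}.$$
We bound $\kappa$ from above using $abc$, and from below using the
dynamics.

\begin{lemma}\label{lem:upper}
For every $\epsilon>0$,
$$\kappa(x,y)\leq(2+\epsilon m)\big(h(x)+h(y)\big)-\omega(x,y)
+C(K,\epsilon)+\log2.$$
\end{lemma}

\begin{proof}
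If $xy=0$, then $\kappa=\log2$ and $\omega=0$. Otherwise put $t=x/y$. By
the product formula, $\sum_vn_v\kappa_v=mh(t)+\log2$.

The places with $|t|_v\neq1$ contribute at most $2h(t)$ to $\rad(t^m)$.
Every other contributing place has $\ell_v\leq\kappa_v$. If it is common,
it also has $\ell_v\leq\min\{\lambda_v(x),\lambda_v(y)\}$. Therefore
$$\rad(t^m)\leq2h(t)+\omega+\big(mh(t)+\log2-\kappa\big).$$
By \eqref{abc}, $(1-\epsilon)mh(t)\leq\rad(t^m)+C(K,\epsilon)$, and so
$$\kappa\leq(2+\epsilon m)h(t)+\omega+C(K,\epsilon)+\log2.$$
Finally,
$h(t)\leq\sum_vn_v\max\{\lambda_v(x),\lambda_v(y)\}=h(x)+h(y)-\omega$.
\end{proof}

Now let $T\subseteq K$, $N$, $J$ and $B_v$ be as in
Lemma~\ref{lem:energy}. Put
$$\Lambda_v=\sum_{x\in T}\lambda_v(x),\qquad
S_v=\sum_{x\neq y\in T}\log|x^m-y^m|_v,$$
and let $A_v$ be the sum of $\kappa_v(x,y)$ over those pairs $x\neq y$ in
$T$ for which $v$ is common.

\begin{lemma}\label{lem:lower}
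For every place $v$ and every $0<\xi<1$,
$$A_v\geq\xi m(N-1)\Lambda_v-\frac{B_v-\xi^2S_v}{1-\xi^2}.$$
\end{lemma}

\begin{proof}
Let $F=\{x\in T:|x|_v>1\}$ and $I=T\setminus F$. Write
$S_v=S_{FF}+2S_{FI}+S_{II}$, where the subscripts indicate the sets
containing $x$ and $y$. Form a random subset $U$ of $T$ by taking all of
$F$, and each element of $I$ independently with probability $\xi$. Taking
expectations in Lemma~\ref{lem:energy} gives
$S_{FF}+2\xi S_{FI}+\xi^2S_{II}\leq B_v$. Subtracting $\xi^2S_v$, we
obtain
\begin{equation}\label{random}
(1-\xi^2)S_{FF}+2\xi(1-\xi)S_{FI}\leq B_v-\xi^2S_v.
\end{equation}
For $x\in F$ and $y\neq x$ we have
$\log|x^m-y^m|_v\geq m\lambda_v(x)-\kappa_v(x,y)$. If $v$ is not common
for this pair, then $v$ is finite and $|y|_v<|x|_v$, so that
$\kappa_v(x,y)=0$. As $2\xi(1-\xi)\leq1-\xi^2$, the left side of
\eqref{random} is at least
$$2\xi(1-\xi)m(N-1)\Lambda_v-(1-\xi^2)A_v.$$
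Divide by $1-\xi^2$, and use $2\xi/(1+\xi)\geq\xi$.
\end{proof}

To combine the two lemmas, write
$$H_j=\frac1N\sum_{x\in T}h(\phi^j(x)),\qquad H=H_0,\qquad
\Omega=\frac1{N^2}\sum_{x\neq y\in T}\omega(x,y),$$
$$E=\sum_{0\leq j<J}\min\{\nu/N,\ d^{-j}\}H_j.$$

\begin{proposition}\label{prop:key}
For $0<\eta<1$ there is a constant $C_1(K,\eta)$, independent of $\phi$,
$d$, $m$ and $T$, such that
$$\left(1-\frac4m-3\eta\right)H+\frac{\Omega}{m}
\leq\frac{3E}{\eta}+C_1(K,\eta).$$
\end{proposition}

\begin{proof}
We have $\sum n_vS_v=0$, $\sum n_v\Lambda_v=NH$ and
$\sum n_vB_v=2mN^2E+N\log N$. Take $\xi=1-\eta$, so that
$1-\xi^2\geq\eta$. Summing Lemma~\ref{lem:lower} over all places gives
$$\frac1{N^2}\sum_{x\neq y}\kappa(x,y)\geq
(1-\eta)mH-\frac{mH}{N}-\frac{2mE+1}{\eta}.$$
By Lemma~\ref{lem:upper}, the left side is at most
$(4+2\eta m)H-\Omega+C(K,\eta)+\log2$. Since $H/N\leq E$, the result
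follows on dividing by $m$.
\end{proof}

By Northcott's theorem, $H$ tends to infinity with $N$, at a rate
depending only on $K$. If $m\geq5$, the choice $\eta=1/30$ gives
$H\leq900E+10C_1(K,1/30)$. We may therefore fix an integer $N_0=N_0(K)$
such that, whenever $N\geq N_0$,
\begin{equation}\label{gap}
H\geq1,\qquad\text{and}\qquad E>H/1800\quad\text{if }m\geq5.
\end{equation}

\section{Proof of Theorems~\ref{th:main}(a) and~\ref{th:sharp}}
\label{sec:sym}

Put $R=h(\phi)/m+2$. Cauchy's bound for the roots of $g$ gives
$\sum n_v\rho_v\leq(h(\phi)+\log2)/m$, and hence
$\sum n_v(\rho_v+\delta_v\log 4)\leq R$. By Lemma~\ref{lem:escape},
\begin{equation}\label{naive}
h(x)\leq\h_\phi(x)+R\qquad\text{for all }x\in K.
\end{equation}

\begin{proposition}\label{prop:orbit}
There is an integer $N$, depending only on $K$, $d$ and $m$, such that
for every $\alpha\in K$ either $\phi^i(\alpha)^m=\phi^j(\alpha)^m$ for
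some $i<j<N$, or $\h_\phi(\alpha)\geq d^{-2N}R$. If $m\geq5$, then
$N=O_K(\nu)$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\nu\rfloor$, and write
$\phi(z)=z^d+a_1z^{d-m}+\cdots+a_kz^{d-km}$. Suppose that both
alternatives fail for some $N\geq\max\{N_0,k+2\}$. Put
$x_i=\phi^i(\alpha)$ and $T=\{x_0,\ldots,x_{N-1}\}$. By \eqref{naive},
$h(x_i)\leq2R$ for $i\leq2N$.

We first compare $R$ with $H$. The set $T$ contains
$\lfloor N/(k+2)\rfloor\geq N/(6\nu)$ disjoint blocks of $k+2$
consecutive iterates. In one of these the sum of the heights is at most
$6\nu H$. Choose $k$ non-zero points $x$ among the first $k+1$ points of
this block. The equations
$$\big(x^d-\phi(x)\big)+a_1x^{d-m}+\cdots+a_kx^{d-km}=0$$
determine the $a_i$, because the $x^m$ are distinct. By Cramer's rule,
$$h(\phi)\leq\sum_x\big(dh(x)+h(\phi(x))+\log2\big)+\log k!
\leq6\nu(d+1)H+k\log(2k).$$
Since $H\geq1$, it follows that $R\leq15\nu^2H$.

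Next we estimate $E$. We have $J\leq N$, and so
$H_j\leq H+30j\nu^2H/N$ for $j<J$. Moreover $J\leq2+\log(N/\nu)$ and
$\sum_jjd^{-j}\leq2/d\leq1/(2\nu)$. Thus
\begin{equation}\label{error}
E\leq\frac{\nu J}{N}H+\frac{30\nu^2H}{N}\sum_jjd^{-j}
\leq\frac{17+\log(N/\nu)}{N/\nu}\,H.
\end{equation}
If $m\geq5$, this contradicts \eqref{gap} as soon as $N/\nu$ exceeds an
absolute constant.

Suppose that $m=4$, and put $\mu_v=\max_{x\in T}\lambda_v(x)$. As
$\hlambda_{\phi,v}(x_i)$ is non-decreasing in $i$,
Lemma~\ref{lem:escape} gives
$\sum n_v\mu_v\leq\h_\phi(x_{N-1})+R\leq30\nu^2H$. When $\mu_v>0$ we have
$\min\{\lambda_v(x),\lambda_v(y)\}\geq\lambda_v(x)\lambda_v(y)/\mu_v$.
Summing over all $x,y\in T$ and using the Cauchy--Schwarz inequality,
$$N^2\Omega+NH\geq\sum_{\mu_v>0}n_v\frac{\Lambda_v^2}{\mu_v}
\geq\frac{(NH)^2}{30\nu^2H}.$$
Hence $\Omega\geq H/(60\nu^2)$ once $N\geq60\nu^2$.
Proposition~\ref{prop:key} with $\eta=1/(1440\nu^2)$ now yields
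$$\frac{H}{480\nu^2}\leq\frac{3E}{\eta}+C_1(K,\eta).$$
For large $N$, this and \eqref{error} bound $H$ in terms of $K$ and $d$,
contrary to Northcott's theorem.
\end{proof}

Let $w$ be the number of roots of unity in $K$.

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
The value $\phi(x)^m$ depends only on $x^m$. So in the first alternative
of Proposition~\ref{prop:orbit}, the sequence $\phi^i(\alpha)^m$ takes
fewer than $N$ values, and the orbit of $\alpha$ has at most $wN$
elements. Wandering points therefore satisfy the second alternative,
which gives
\begin{equation}\label{lang}
\h_\phi(\alpha)\geq d^{-2N-1}\max\{h(\phi),1\}.
\end{equation}
Preperiodic points satisfy the first. They are thus roots of the
polynomials $\phi^j-\phi^i$ with $i<j\leq wN$, and their number is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Here $\nu=\deg g$, and the height bound follows from \eqref{lang}. To
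count preperiodic points, we look for a set $T$ of them whose images are
not too high. Define the following constants, which depend only on $K$:
$$L=12000(w+1),\qquad k_0=\max\{6000,N_0\},\qquad k_1=2^Lk_0.$$
By Theorem~\ref{th:main}(a) we may assume that $d\geq6000k_1(w+k_1)$. Put
$q=w\nu+k_1$, and note that $q\leq(w+1)d$.

Divide the preperiodic points in $K$ into classes according to their
$m$th powers. A class has at most $w$ elements, all of the same height.
Choose representatives $y_1,y_2,\ldots$ with
$h(y_1)\geq h(y_2)\geq\cdots$. At most $w\nu$ of them are mapped by
$\phi$ into any one class. It suffices to show that there are fewer than
$2k_1q$ classes, so suppose otherwise.

Let $\Sigma=h(y_1)+\cdots+h(y_{k_1})$. Since
$\Sigma\geq\sum_{i=1}^L2^{i-1}k_0\,h(y_{2^ik_0})$, there is a $k$ with
$k_0\leq k\leq k_1$ and $kh(y_k)\leq2\Sigma/L$. Put $N=kq$. Let $T$
consist of $y_1,\ldots,y_{k_1}$ and of $N-k_1$ further representatives
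which are not mapped into the classes of $y_1,\ldots,y_k$. This is
possible, as the last condition excludes at most $k_1q$ representatives.
Then $H\geq\Sigma/N$, and
$$H_1\leq h(y_k)+\frac{k_1h(y_1)}{N}\leq\left(\frac{2q}{L}+k_1\right)H.$$
Also $mN\leq k_1(w+k_1)d\leq d^2$, so that $J\leq2$. Therefore
$$E\leq\frac{\nu}{N}H+\frac{H_1}{d}\leq
\left(\frac1{k_0}+\frac{2(w+1)}{L}+\frac{k_1}{d}\right)H
\leq\frac{H}{2000},$$
contradicting \eqref{gap}.
\end{proof}

\begin{remark}
Let $\psi=g_1\circ z^m\circ g_2$, where $g_1,g_2\in K[z]$ are monic and
non-constant and $m\geq4$. If $\phi(z)=g_2(g_1(z^m))$, then
$g_2\circ\psi=\phi\circ g_2$, and so
$\h_\phi(g_2(\alpha))=\deg(g_2)\h_\psi(\alpha)$. The conclusions of
Theorem~\ref{th:main} thus hold for $\psi$, with $h(\phi)$ as the measure
of its height. This covers every composition of maps $z^{d_i}+c_i$ in
which some $d_i$ is at least 4.
\end{remark}

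\section{Proof of Theorem~\ref{th:thin}}\label{sec:thin}

Suppose that $\psi$ has no term of degree $d-1$, and let $\tau^{d-1}$ be
its leading coefficient. Then $\phi(z)=\tau\psi(z/\tau)$ is monic,
preserves $\tau K$, and has the same $\rho_v$ and $\sigma_v$ as $\psi$.
The elements of $\tau K$ and the coefficients of $\phi$ have their
$(d-1)$th powers in $K$. So the product formula, and the formulas for
heights as sums over the places of $K$, remain valid for them. In this
section we put $R=1+\sum n_v\rho_v$, so that $h^*(\psi)=h(\phi)\leq dR$.

Let $x_0\in\tau K$ and $x_i=\phi^i(x_0)$. Suppose that
\begin{equation}\label{suppose}
T=\{x_0,\ldots,x_{N-1}\}\text{ has $N$ elements},\qquad
\h_\phi(x_{2N})\leq R/N.
\end{equation}
We will show that this is impossible for some $N=N(K,d,s)$. It follows
that finite orbits have fewer than $N$ elements, and that wandering
points have canonical height at least $d^{-2N}R/N$. This proves the
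theorem.

Put $G_v=\hlambda_{\phi,v}(x_{2N})$ and $M_v=\rho_v+G_v+2\delta_v$. Then
$\sum n_vM_v\leq3R$, and Lemma~\ref{lem:escape} gives
$\lambda_v(x_i)\leq M_v$ for $i\leq2N$. Dividing $T$ by one of its
non-zero elements produces $N$ elements of $K$ of height at most $3R$.
Hence $R$ tends to infinity with $N$.

Below, $O$-constants depend only on $d$, and $\epsilon_N=(\log N)/N$. We
write $o(R)$ for a quantity whose ratio to $R$ tends to zero as
$N\to\infty$, at a rate depending only on $K$, $d$ and $s$. In particular
constants are $o(R)$. For $U\subseteq T$, let
$$I_v(U)=\frac1{N^2}\sum_{x\neq y\in U}\log|x-y|_v.$$
Lemma~\ref{lem:energy} with $m=1$ gives $I_v(U)\leq O(\epsilon_NM_v)$.
As $\sum n_vI_v(U)=0$, we deduce that
\begin{equation}\label{anyset}
\sum_{v\in X}n_vI_v(U)\geq-o(R)\qquad\text{for every set $X$ of places.}
\end{equation}

\begin{lemma}\label{lem:oneplace}
We have $n_v\rho_v=o(R)$, uniformly in $v$.
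\end{lemma}

\begin{proof}
Write $\rho=\rho_v$. Since $n_vG_v\leq R/N$, we may assume that
$\rho\geq2G_v+4+4\log(4d)$. Then $M_v\leq2\rho$.

Let $\beta_1,\ldots,\beta_d$ be the roots of $\phi$, with
$|\beta_1|_v=e^\rho$, and let $j\in\{1,2\}$. As
$|\phi(\beta_1)-\beta_j|_v\leq e^\rho$, some root $\gamma_j$ of
$\phi-\beta_j$ lies within $e^{\rho/d}$ of $\beta_1$. Thus
$|\gamma_j|_v\geq e^\rho/2$. The roots $\gamma$ of $\phi-\beta_j$ sum to
zero, so $d\gamma_j=\sum_\gamma(\gamma_j-\gamma)$. Hence one of them,
$\gamma_j'$, satisfies $|\gamma_j-\gamma_j'|_v\geq e^\rho/(2d)$.

Every point is at distance at least $e^\rho/(4d)$ from $\gamma_j$ or from
$\gamma_j'$. After relabelling, there is a set $U\subseteq T$ of at least
$N/4$ points at such a distance from both $\gamma_1$ and $\gamma_2$. The
monic polynomial $Q(z)=\phi(\phi(z))/((z-\gamma_1)(z-\gamma_2))$
satisfies
$$\log|Q(x)|_v\leq M_v-2\rho+2\log(4d)\leq-\rho/2\qquad(x\in U).$$
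Take $P_k=z^aQ^b$, where $k=a+b\deg Q$ and $0\leq a<\deg Q$. Then
$\log|P_k|_v\leq-k\rho/(2d^2)+O(\rho)$ on $U$. Lemma~\ref{lem:det} gives
$I_v(U)\leq-\rho/(32d^2)+O(\epsilon_N\rho)$, and we conclude by
\eqref{anyset} with $X=\{v\}$.
\end{proof}

Let $W$ be the set of finite places with $\rho_v>G_v$, and let $v\in W$.
By Lemma~\ref{lem:escape}, the points $x_0,\ldots,x_{2N}$ and the roots of
all the $\phi^j$ lie in the disc $|z|_v\leq e^{\rho_v}$. This disc is a
disjoint union of open discs of radius $e^{\rho_v}$. Call those which
contain a root of $\phi$ the \emph{cells}; the $i$th cell contains $p_id$
roots. Every $x\in T$ lies in a cell, since otherwise
$|\phi(x)|_v=e^{d\rho_v}$. Let $T_i$ be the part of $T$ in the $i$th
cell, and put
$$q_i=\frac{\#T_i}{N},\qquad\Delta_v=\sum_i|q_i-p_i|,\qquad
D_i=\frac1{N^2}\sum_{x\neq y\in T_i}\big(\rho_v-\log|x-y|_v\big).$$

\begin{lemma}\label{lem:cells}
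For $v\in W$ we have $D_i\geq\rho_vq_i^2/p_i-O(\epsilon_N\rho_v)$.
Moreover, $\sum_{v\in W}n_v\rho_v\Delta_v=o(R)$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_v$ and $p=p_i$. If $|\gamma|_v\leq e^\rho$, then $\phi$
and $\phi-\gamma$ have the same reduction after the disc is rescaled to
radius 1, and so they have equally many roots in each cell. Hence
$\phi^j$ has $pd^j$ roots in the $i$th cell, for $j\geq1$. Let $Q_j$ be
the monic factor of $\phi^j$ with these roots. The other roots are at
distance $e^\rho$ from the cell, so for $x\in T_i$ and $j\leq N$,
$$\log|Q_j(x)|_v=\log|\phi^j(x)|_v-(1-p)d^j\rho
\leq\rho+(1-1/p)\rho\deg Q_j.$$
Write each $k<N$ as $k_0+\sum_{j\geq1}k_jpd^j$, with $0\leq k_0<pd$ and
$0\leq k_j<d$, and put $P_k=z^{k_0}\prod_jQ_j^{k_j}$. On $T_i$ we have
$\log|P_k|_v\leq(1-1/p)\rho k+O(\rho\log N)$. The first claim now follows
from Lemma~\ref{lem:det}.

Points in different cells are at distance $e^\rho$, and
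$\sum p_i=\sum q_i=1$. Therefore
$$I_v(T)\leq\rho-\sum_iD_i
\leq-\rho\sum_i\frac{(q_i-p_i)^2}{p_i}+O(\epsilon_N\rho)
\leq-\rho\Delta_v^2+O(\epsilon_N\rho).$$
By \eqref{anyset}, $\sum_{v\in W}n_v\rho_v\Delta_v^2=o(R)$. The
Cauchy--Schwarz inequality gives the second claim.
\end{proof}

Let $W'$ consist of the places in $W$ which have Type~II and are not
thin. We claim that
\begin{equation}\label{negligible}
\sum_{v\notin W'}n_v\rho_v=o(R).
\end{equation}
The archimedean and thin places are bounded in number, and are covered by
Lemma~\ref{lem:oneplace}. The places with $\rho_v\leq G_v$ contribute at
most $R/N$. If $v\in W$ has Type~I, then no point of $T$ has absolute
value $e^{\rho_v}$. A cell containing a largest root is then disjoint
from $T$, so $\Delta_v\geq1/d$, and Lemma~\ref{lem:cells} applies. This
proves \eqref{negligible}.

For distinct $x,y,x',y'\in T$, consider the elements of $K$ given by
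$$u=\frac{(x-y)(x'-y')}{(x-x')(y-y')},\qquad
1-u=\frac{(x-y')(y-x')}{(x-x')(y-y')}.$$
Write $\langle\cdot\rangle$ for $N^{-4}$ times the sum over all such
ordered quadruples.

We first bound $\langle h(u)\rangle$ from below. Let $v\in W'$, and put
$\partial(x,y)=\rho_v-\log|x-y|_v$. This is non-negative, and vanishes
for points in different cells. If one of the pairs $\{x,y\}$,
$\{x',y'\}$ lies in a cell which contains no point of the other pair,
then $\lambda_v(1/u)=\partial(x,y)+\partial(x',y')$. Counting such
quadruples and using Lemma~\ref{lem:cells},
$$\langle\lambda_v(1/u)\rangle\geq
2\sum_iD_i(1-q_i)\left(1-q_i-\frac1N\right)
\geq2\sigma_v\rho_v-O\big((\Delta_v+\epsilon_N)\rho_v\big).$$
Since $h(u)=h(1/u)$, we obtain
\begin{equation}\label{heightlower}
\langle h(u)\rangle\geq\sum_{v\in W'}2n_v\sigma_v\rho_v-o(R).
\end{equation}

Next we bound the radical. If a finite place $v\notin W'$ contributes to
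$\rad(u)$, then $\ell_v$ is at most $\big|\log|u|_v\big|$ or
$\big|\log|1-u|_v\big|$. Each of these is at most the sum of the
non-negative numbers $M_v-\log|a-b|_v$ over the six pairs $\{a,b\}$ in
the quadruple. So $v$ contributes at most $6n_v(M_v-I_v(T))$ to
$\langle\rad(u)\rangle$. By \eqref{suppose}, \eqref{anyset} and
\eqref{negligible},
\begin{equation}\label{radupper}
\langle\rad(u)\rangle\leq\sum_{v\in W'}n_v\ell_v+o(R).
\end{equation}

For $v\in W'$, the number $2\sigma_v\rho_v/\ell_v$ exceeds 1, and it is
rational with denominator dividing $d^3(d-1)$. It is therefore at least
$1+d^{-4}$. As $d^{-3}\leq\sigma_v\leq1$, we get
$2\sigma_v\rho_v-\ell_v\geq d^{-7}\rho_v$ and $\ell_v\leq2\rho_v$. Apply
\eqref{abc} with $\epsilon=d^{-7}/4$ to every $u$. Then
\eqref{heightlower} and \eqref{radupper} give
$$\frac{1}{2d^7}\sum_{v\in W'}n_v\rho_v\leq o(R).$$
Together with \eqref{negligible} this says that $R=o(R)$, which is
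impossible for large $N$. \qed

\section{Specific families}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Here $h^*(\phi)=h(\phi)$. By Theorem~\ref{th:thin}, it is enough to show
that no place $v$ of residue characteristic greater than $d$ is thin.
Suppose that $v$ has Type~II. As $\phi$ is monic, $\rho_v\geq\ell_v$, and
we need only check that $\sigma_v>1/2$.

Let $\beta$ be a largest root of $\phi$, and let $k=\lceil d/2\rceil$.
The numbers $p_id$ are the multiplicities of the roots of the reduction
of $\beta^{-d}\phi(\beta z)$. This reduction has the root 1, and the
first $k-1$ power sums of its roots vanish. The multiplicities are
non-zero in the residue field. By Vandermonde's formula, there must
therefore be at least $k$ distinct non-zero roots.

Put $\theta=(k-1)/d$, so that $0.45\leq\theta<1/2$ and
$1/d\leq p_i\leq1-\theta$. The function $f(p)=p(1-p)^2$ is concave on
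$[0,2/3]$ and vanishes at 0. So on $[1/d,1-\theta]$ it lies above its
chord $a+bp$, and $a\geq0$. Consequently
\begin{align*}
\sigma_v\geq ka+b&=(k-1)f(1/d)+f(1-\theta)\\
&=\theta(1-1/d)^2+\theta^2(1-\theta)\geq0.405+0.101>1/2.\qedhere
\end{align*}
\end{proof}

Part (a) of Theorem~\ref{th:main} cannot be obtained in this way. Take
$$\phi(z)=(z^m-b^{-m})g(z^m),$$
with $b$ a squarefree integer and $g\in\ZZ[z]$ monic of degree
$\nu-1\geq2$. At every prime dividing $b$ we have $\rho_v=\ell_v$ and
$\sigma_v<1/\nu+1/\nu^2<1/2$. All of these primes are thin.

It remains to justify the claim that Theorem~\ref{th:sharp} is optimal.
Given $m\geq5$, $\nu\geq1$ and a positive integer $t$, there is a unique
monic $g\in\QQ[z]$ of degree $\nu$ for which $\phi(z)=g(z^m)$ maps
$$1\longmapsto2\longmapsto\cdots\longmapsto\nu\longmapsto t.$$
For $t=1$ this is a rational cycle of length $\deg g$. As $t\to\infty$,
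with $m$ and $\nu$ fixed, we have $h(\phi)=\log t+O(1)$. So for large $t$
the point $t$ is wandering, by \eqref{naive}. The inequality
$h(\phi(x))\leq dh(x)+h(\phi)+\log(d+1)$ gives $\h_\phi(t)\leq2h(\phi)$
for large $t$, and hence
$$0<\h_\phi(1)\leq2d^{-\deg g}h(\phi).$$

\end{document}
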